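\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\seq}{\subseteq}
\newcommand{\df}{\coloneqq}
\newcommand{\up}{{\uparrow}}
\newcommand{\Up}{{\Uparrow}}
\newcommand{\IPC}{{\sf IPC}}
\newcommand{\KC}{{\sf KC}}
\newcommand{\SL}{{\sf SL}}
\newcommand{\PL}{{\sf PL}}
\newcommand{\EXPSPACE}{\textsc{ExpSpace}}
\newcommand{\NNEXP}{\textsc{2NExp}}
\newcommand{\coNNEXP}{\textsc{co-2NExp}}
\newcommand{\ini}{\mathsf{init}}
\newcommand{\fin}{\mathsf{fin}}
\newcommand{\pos}{\mathsf{pos}}
\newcommand{\nega}{\mathsf{neg}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Eq}{Eq}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

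\title[Admissible rules of Scott's logic]{Admissible Rules of Scott's Logic, and of the Logic of Convex Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Intermediate logic; admissible rule; unification; Scott's logic; starlike logic; convex polyhedron; computational complexity.}

\begin{document}

\begin{abstract}
In 1984, Rybakov proved that admissibility of rules in intuitionistic logic is decidable. Ghilardi later showed that intuitionistic unification is finitary. Both arguments depend on the freedom to place a new root under any finite family of Kripke models. Scott's logic lacks this freedom: whether a root may be added depends on how the models overlap. We prove that Scott's logic nonetheless has finitary unification, and that its admissibility problem is decidable and complete for exponential space. More generally, we obtain finite complete sets of unifiers, and decidability, for all starlike logics. This family includes the logic of convex polyhedra, whose admissibility problem we show to be complete for co-nondeterministic doubly exponential time, already in dimension three.
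\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A \emph{unifier} of a formula $\varphi$ in a logic $L$ is a substitution that turns $\varphi$ into a theorem of $L$. A rule $\varphi/\psi$ is \emph{admissible} if every unifier of $\varphi$ is a unifier of $\psi$. In 1975 Friedman asked whether admissibility in intuitionistic logic $\IPC$ is decidable \cite[Problem 40]{Fri}, and Rybakov proved that it is \cite{Ryb84,Ryb97}. Ghilardi \cite{Ghi99} found a structural reason: every formula has a finite \emph{complete set} of unifiers, that is, one of which all its unifiers are instances. Building on this, Iemhoff \cite{Iem} obtained a basis for the admissible rules, and Je\v{r}\'abek \cite{Jer} showed that admissibility in $\IPC$ is \textsc{co-NExp}-complete.

Finite complete sets also exist in the logic $\KC$ of weak excluded middle \cite{Ghi99}, in the logics of bounded depth \cite{Ghi04}, and in the Gabbay--de Jongh logics \cite{GI}. They cannot be taken for granted. Ghilardi \cite{Ghi04} gave intermediate logics without them, and Dzik, Kost and Wojtylak \cite{DKW} give evidence that this is the typical case. The latter paper also has a criterion for locally tabular logics, which it applies to a number of logics of small frames.

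Scott's logic
\[
\SL\df\IPC+\bigl((\neg\neg p\to p)\to p\vee\neg p\bigr)\to\neg p\vee\neg\neg p
\]
is one of the oldest proper extensions of $\IPC$ with the disjunction property \cite{KP,Min}. It is not locally tabular. Its finite frames are those in which the points strictly above any given point form either a connected poset or an antichain. Thus, whether a root may be placed under two models depends on whether they overlap. Formul\ae\ do not detect this, because two models may contain equivalent points without sharing any. This is the obstacle to the arguments used for $\IPC$. To the best of our knowledge, neither the unification type of $\SL$ nor the decidability of its admissibility problem has been determined.

The connectedness condition is geometric. The open subpolyhedra of a compact polyhedron form a Heyting algebra \cite{BMMP}, so each class of polyhedra has an intermediate logic. Adam-Day, Bezhanishvili, Gabelaia and Marra \cite{ABGM2} axiomatised the logic $\PL$ of convex polyhedra, and the logic $\PL_d$ of those of dimension at most $d$. Both extend $\SL$. All these are \emph{starlike logics} \cite{ABGM1}: they are axiomatised by the Jankov--Fine formul\ae\ of trees that branch only at the root. Definitions are in Section \ref{s:pre}. Our main result is:

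\begin{mainthm}
Let $L$ be a starlike logic.
\begin{enumerate}[label={\rm(\arabic*)}]
\item Every formula has a finite complete set of unifiers in $L$, and such a set can be computed from the formula.
\item Admissibility in $L$ is decidable, and lies in \coNNEXP.
\item Admissibility in $\SL$ is \EXPSPACE-complete.
\item Admissibility in $\PL$, and in $\PL_d$ for each $d\geq3$, is \coNNEXP-complete.
\end{enumerate}
\end{mainthm}

Here \NNEXP\ is nondeterministic time $2^{2^{n^{O(1)}}}$, and reductions are polynomial-time many-one. By the nondeterministic time hierarchy theorem, admissibility in $\PL$ is strictly harder than in $\IPC$.

In Section \ref{s:col} we attach a colour to each final point of the model determined by a unifier. The colour records which formul\ae\ hold throughout certain connected components containing the point. The number of colours does not depend on the unifier, and adding a root never forces a refinement of the colours. Once colours are named by new variables, Ghilardi's theory of projective formul\ae\ applies. (That unifiers may need new variables in other intermediate logics is observed in \cite{DKW}.) Section \ref{s:upper} derives the upper bounds. In Section \ref{s:lower} we use connected components to store exponentially long strings, and obtain the lower bounds. Section \ref{s:main} assembles the proof.

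\section{Preliminaries}\label{s:pre}

Our reference for intermediate logics is \cite{CZ}, and for complexity \cite{Pap}. Negation abbreviates implication to $\bot$. A unifier $\sigma$ of $\varphi$ is an \emph{instance} of a unifier $\theta$ if, for some substitution $\sigma'$, we have $L\vdash\sigma p\leftrightarrow\sigma'\theta p$ for all variables $p$ of $\varphi$.

\subsection{Frames, models and types}
Frames are posets. We write $\up x\df\{y\mid y\geq x\}$ and $\Up x\df\{y\mid y>x\}$, and say that $x$ \emph{sees} the points of $\up x$. In all our frames the sets $\up x$ are finite. Maximal points are called \emph{final}. The \emph{height} $h(U)$ of a finite poset $U$ is the largest cardinality of a chain in $U$, and $h(x)\df h(\up x)$.

Connectedness and components refer to the comparability graph, and connected sets are nonempty. The components of an upper set are upper sets. Two final points lie in the same component of an upper set $U$ just when they are joined by a sequence of final points in which any two consecutive terms are seen by a common point of $U$.

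An \emph{$L$-model} is a Kripke model on a frame for $L$. It is a model \emph{of} $\varphi$ if all its points force $\varphi$. We allow the empty model.

Let $\Sigma$ be a finite set of formul\ae\ that contains $\bot$ and is closed under subformul\ae. The \emph{type} $\tp(x)$ of a point is the set of members of $\Sigma$ that it forces. The \emph{theory} of a set of points is $\Th(U)\df\bigcap_{x\in U}\tp(x)$, with $\Th(\emptyset)\df\Sigma$. For $\tau,\Gamma\seq\Sigma$ we write $\tau\lhd\Gamma$ if $\bot\notin\tau\seq\Gamma$ and, for the compound formul\ae\ in $\Sigma$,
\begin{align*}
\alpha\wedge\beta\in\tau&\iff\alpha\in\tau\text{ and }\beta\in\tau,\\
\alpha\vee\beta\in\tau&\iff\alpha\in\tau\text{ or }\beta\in\tau,\\
\alpha\to\beta\in\tau&\iff\alpha\to\beta\in\Gamma,\text{ and either }\alpha\notin\tau\text{ or }\beta\in\tau.
\end{align*}

\begin{lem}\label{l:type}
In any model, $\tp(x)\lhd\Th(\Up x)$. Conversely, if $\tau\lhd\Th(U)$ and we place under the model $U$ a root forcing just the variables in $\tau$, then the root has type $\tau$. Finally, $\tau\lhd\Gamma$ implies $\tau\lhd\tau$.
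\end{lem}
\begin{proof}
The first two claims follow from the forcing clauses by induction on subformul\ae. The third is immediate.
\end{proof}

\subsection{Starlike logics}
For a nonempty sequence $\mathbf a=(a_1,\dots,a_k)$ of positive integers, let $T_{\mathbf a}$ be the tree obtained by placing a root under $k$ disjoint chains, its \emph{legs}, of cardinalities $a_1,\dots,a_k$. A finite frame refutes the Jankov--Fine formula $\chi(T_{\mathbf a})$ just when one of its upper sets maps onto $T_{\mathbf a}$ by a p-morphism. A \emph{starlike logic} is one of the form
\[
L=\IPC+\{\chi(T_{\mathbf a})\mid\mathbf a\in\mathcal A\}
\]
with $\mathcal A$ finite.\footnote{By Higman's lemma, infinite sets $\mathcal A$ give no further logics. We allow $\mathbf a=(1,1)$, which yields $\KC$.} We obtain $\SL$ from $\mathcal A=\{(2,1)\}$. By \cite{ABGM2} we obtain $\PL$ by adding $(1,1,1)$, and $\PL_d$ by further adding the one-term sequence $(d+1)$.

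Throughout, $L$ is starlike and $D$ is the largest integer occurring in $\mathcal A$, with $D\df1$ if $\mathcal A=\emptyset$. A sequence $(d_1,\dots,d_r)$ is \emph{allowed} if there are no $\mathbf a\in\mathcal A$ and distinct indices $i_1,\dots,i_k$ with $d_{i_t}\geq a_t$ for all $t$. Deleting or lowering entries preserves this property, and truncating them at $D$ does not affect it. A finite poset is \emph{coverable} if the heights of its components form an allowed sequence. The next lemma is known; see \cite{ABGM1}.

\begin{lem}\label{l:frames}
The logic $L$ has the finite model property. A finite frame validates $L$ if, and only if, each of its subsets $\Up x$ is coverable.
\end{lem}
\begin{proof}
Every logic axiomatised by Jankov--Fine formul\ae\ of finite trees has the finite model property, by Zakharyaschev's theorem \cite{Zak}.

Suppose an upper set maps onto $T_{\mathbf a}$, and let $x$ be a maximal preimage of the root. Each component of $\Up x$ maps into a single leg. A component that hits the bottom of the $t$-th leg has height at least $a_t$. So $\Up x$ is not coverable.

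Conversely, let $K_1,\dots,K_k$ be distinct components of $\Up x$ with $h(K_t)\geq a_t$. Send $x$ to the root, $y\in K_t$ to the point of height $\min(h(y),a_t)$ on the $t$-th leg, and all other components to a final point. This is a p-morphism of $\up x$ onto $T_{\mathbf a}$.
\end{proof}

In particular, if $L\supseteq\SL$ then each nonempty coverable poset is connected or is an antichain. If $L\supseteq\PL$, a disconnected one has exactly two points.

\begin{lem}\label{l:union}
Let $U_1,\dots,U_r$ be finite connected upper sets of a frame, and suppose $\min(h(U_i),D)\leq d_i$ for an allowed sequence $(d_1,\dots,d_r)$. Then $\bigcup_iU_i$ is coverable.
\end{lem}
\begin{proof}
Each component of the union is a union of some of the $U_i$, and has the height of one of them. Distinct components involve distinct indices.
\end{proof}

\begin{lem}\label{l:zigzag}
Let $U$ be a finite connected upper set of a frame for $\SL$. Any two final points of $U$ are joined by a sequence of final points in which any two consecutive terms are seen by a common point of $U$ of height $2$.
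\end{lem}
\begin{proof}
Use induction on $h(U)$. If two consecutive terms are seen by $z\in U$ with $h(z)\geq3$, apply the induction hypothesis to the connected set $\Up z$.
\end{proof}

\subsection{Universal models}
Fix a finite set of variables, and let $W$ be the universal $L$-model over it; see \cite[Ch.~8]{CZ} and \cite[Ch.~3]{Bez}. We need the following standard facts.
\begin{itemize}
\item Each $\up x\seq W$ is a finite $L$-model. The final points of $W$ correspond bijectively to the classical valuations.
\item Each finite $L$-model has a unique valuation-preserving p-morphism into $W$. Hence the formul\ae\ forced throughout $W$ are the theorems of $L$ in the given variables.
\item For each $d$, the set $\{x\in W\mid h(x)\leq d\}$ is finite, and is defined by a formula.
\end{itemize}
If a substitution $\sigma$ takes its values in these variables, we write $W_\sigma$ for the model on the same frame in which $x$ forces $p$ just when it forces $\sigma p$ in $W$. Then $\sigma$ unifies $\varphi$ just when $W_\sigma$ is a model of $\varphi$.

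\begin{lem}\label{l:cover}
For every nonempty, finite, coverable upper set $U\seq W$ there is $x\in W$ such that $\up x=U\cup\{x\}$ and, in $W_\sigma$, $\tp(x)\lhd\Th(U)$.
\end{lem}
\begin{proof}
Place under $U$ a root forcing no variable. The result is an $L$-model by Lemma \ref{l:frames}. Its p-morphism into $W$ is the identity on $U$, by uniqueness. Let $x$ be the image of the root, and use Lemma \ref{l:type}.
\end{proof}

We call such a point $x$ a \emph{cover} of $U$.

\subsection{Projective formul\ae}
A formula $\pi$ is \emph{projective} if it has a unifier $\theta$ such that $L\vdash\pi\to(p\leftrightarrow\theta p)$ for each of its variables $p$. It has the \emph{extension property} if, under each finite coverable $L$-model of $\pi$, one can place a root so as to obtain a model of $\pi$. The following result and its method are Ghilardi's \cite{Ghi99,Ghi00}. We include a proof of the version we need.

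\begin{lem}\label{l:proj}
A formula $\pi$ with the extension property is projective, and a witnessing unifier $\theta$ can be computed from $\pi$.
\end{lem}
\begin{proof}
Let $\Sigma$ consist of $\bot$ and the subformul\ae\ of $\pi$. For a set $a$ of variables of $\pi$, put $\theta_ap\df\pi\to p$ if $p\in a$, and $\theta_ap\df\pi\wedge p$ otherwise.

In a finite $L$-model, call a point \emph{good} if it forces $\pi$, and \emph{bad} otherwise. Let $\Gamma(x)$ be the theory of the good points seen by $x$. Reinterpreting the variables through $\theta_a$ leaves the good points unchanged, and gives each bad point $x$ the valuation $a\cap\Gamma(x)$. So the sets $\Gamma(x)$ can only shrink. A \emph{round} consists of applying all the $\theta_a$ in a fixed order. We claim that after $k$ rounds each bad point satisfies $|\Sigma\setminus\Gamma(x)|\geq k$.

Assume this for $k$. Suppose that after round $k+1$ a point $x$ is bad, and that $\Gamma\df\Gamma(x)$ has $|\Sigma\setminus\Gamma|\leq k$. Throughout that round, each bad $y\geq x$ satisfies $\Gamma(y)\supseteq\Gamma$, and hence $\Gamma(y)=\Gamma$ by the induction hypothesis. Take a maximal bad $y\geq x$ at the start of the round. The extension property applied to $\Up y$ yields $\tau\lhd\Gamma$ with $\pi\in\tau$. Let $a$ be the set of variables in $\tau$.

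When $\theta_a$ is applied, all bad points of $\up x$ receive the valuation $a$. By downward induction each of them acquires type $\tau$: the points strictly above it have theory $\Gamma$ or $\tau$, and Lemma \ref{l:type} applies. So $x$ becomes good, a contradiction.

After $|\Sigma|+1$ rounds all points are good. By the finite model property, the corresponding composite substitution is as required.
\end{proof}

\section{Colourings, and finite complete sets of unifiers}\label{s:col}

Fix a formula $\varphi$ and a set $\Sigma$ as above, with $\varphi\in\Sigma$.

\subsection{Coloured models}
A \emph{colour} is a function $c$ that assigns to each $\Gamma\seq\Sigma$ and $d\in\{1,\dots,D\}$ a set $c(\Gamma,d)$ with $\Gamma\seq c(\Gamma,d)\seq\Sigma$. There are $2^{2^{O(|\Sigma|)}}$ colours. A set $B$ of colours \emph{fits} the pair $(\tau,d)$ if, whenever $\Gamma\seq\tau$ and $d\leq d'\leq D$, the value $c(\Gamma,d')$ is the same for all $c\in B$ and is contained in $\tau$.

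\begin{defn}\label{d:col}
Let $C$ be a set of colours. A \emph{$C$-coloured model} is a finite $L$-model of $\varphi$, together with a colour in $C$ for each final point and a \emph{level} $\eta(x)\in\{1,\dots,D\}$ for each point, such that:
\begin{enumerate}[label={\rm(C\arabic*)}]
\item $\eta$ is order-reversing, and each point of level $d>1$ sees a point of level $d-1$;
\item for each $x$, the colours of the final points seen by $x$ fit $(\tp(x),\eta(x))$.
\end{enumerate}
\end{defn}

By (C1), $\eta(x)\leq\min(h(x),D)$. Raising all levels to this bound preserves both conditions. When equality holds we call the levels \emph{normal}.

\begin{lem}\label{l:conn}
Let $K$ be a connected upper set of a coloured model. Suppose that $\Gamma\seq\Th(K)$ and that all levels in $K$ are at most $d$. Then $c(\Gamma,d)$ is the same for all colours $c$ occurring in $K$, and is contained in $\Th(K)$.
\end{lem}
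\begin{proof}
By (C2), each $x\in K$ sees a single value, and this value is contained in $\tp(x)$. Comparable points see a common final point, hence the same value.
\end{proof}

\begin{defn}\label{d:closed}
A \emph{request} from $C$ is a nonempty list of triples $(c_i,\Gamma_i,d_i)$, $1\leq i\leq r$, such that $c_i\in C$, $\bot\notin\Gamma_i=c_i(\Gamma_i,d_i)$, and $(d_1,\dots,d_r)$ is allowed. An \emph{answer} to it is a set $\tau$ such that
\[
\varphi\in\tau\lhd\textstyle\bigcap_i\Gamma_i,\qquad\text{and}\qquad\{c_1,\dots,c_r\}\text{ fits }\bigl(\tau,\min(D,1+\max_id_i)\bigr).
\]
The set $C$ is \emph{closed} if there is a one-point $C$-coloured model and every request from $C$ has an answer.
\end{defn}

\begin{lem}\label{l:short}
If some request from $C$ has no answer, then the same holds for one of length at most $|\Sigma|+1+2^{|\Sigma|+1}$. In particular, closedness can be tested in time $2^{2^{O(|\Sigma|)}}$.
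\end{lem}
\begin{proof}
Retain at most $|\Sigma|$ triples that preserve $\bigcap_i\Gamma_i$, and one that attains $\max_id_i$. For each $\tau$ with $\varphi\in\tau\lhd\bigcap_i\Gamma_i$, also retain at most two triples that witness the failure to fit.
\end{proof}

We now describe coloured models by a formula. Take new variables $y_c$ for $c\in C$ and $z_d$ for $1\leq d<D$, and put $z_0\df\bot$, $z_D\df\top$. We read $y_c$ at a final point as ``the colour is $c$'', and $z_d$ as ``the level is at most $d$''. Let $\pi_C$ be the conjunction of $\varphi$ and the following formul\ae:
\begin{align*}
&\textstyle\neg\neg\bigvee_{c\in C}y_c,\qquad\neg(y_c\wedge y_{c'})&&\text{for }c\neq c';\\
&z_d\to z_{d+1},\qquad z_{d+1}\wedge(z_d\to z_{d-1})\to z_d&&\text{for }1\leq d<D;\\
&\textstyle\bigwedge\Gamma\wedge z_d\to\neg y_c\vee\neg y_{c'}&&\text{whenever }c(\Gamma,d)\neq c'(\Gamma,d);\\
&\textstyle\bigwedge\Gamma\wedge z_d\to\neg y_c\vee\bigwedge c(\Gamma,d)&&\text{for all }c,\Gamma,d.
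\end{align*}
The second line expresses (C1), and the last two express (C2). Thus the finite $L$-models of $\pi_C$ are exactly the $C$-coloured models, the values of the $y_c$ at non-final points being irrelevant.

\begin{lem}\label{l:ext}
If $C$ is closed, then $\pi_C$ has the extension property.
\end{lem}
\begin{proof}
The empty model is handled by the one-point model in Definition \ref{d:closed}. Let $U$ be a nonempty coverable $C$-coloured model with components $U_1,\dots,U_r$. Put $\Gamma_i\df\Th(U_i)$. Let $d_i$ be the largest level in $U_i$, and let $c_i$ be any colour occurring in $U_i$.

By Lemma \ref{l:conn}, $c_i(\Gamma_i,d_i)=\Gamma_i$. Since $d_i\leq h(U_i)$, the sequence $(d_1,\dots,d_r)$ is allowed. So we have a request; let $\tau$ be an answer. Place under $U$ a root of type $\tau$, by Lemma \ref{l:type}, and give it level $d\df\min(D,1+\max_id_i)$. The root forces $\varphi$ and satisfies (C1).

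Let $\Gamma\seq\tau$ and $d'\geq d$. Then $\Gamma\seq\Gamma_i$ and $d_i\leq d'$. By Lemma \ref{l:conn}, every colour in $U_i$ takes the value $c_i(\Gamma,d')$ at $(\Gamma,d')$. Because $\tau$ is an answer, this value is independent of $i$ and is contained in $\tau$. Hence the root satisfies (C2).
\end{proof}

For closed $C$, we write $\theta_C$ for the unifier of $\pi_C$ provided by Lemma \ref{l:proj}. It also unifies $\varphi$.

\subsection{The colouring determined by a unifier}
Let $\sigma$ unify $\varphi$, and work in $W_\sigma$. Put $\eta(x)\df\min(h(x),D)$, and consider the upper sets
\[
W[\Gamma,d]\df\{x\mid\Gamma\seq\tp(x),\ \eta(x)\leq d\}.
\]
For a final point $s$, let $c_s(\Gamma,d)$ be the theory of the component of $s$ in $W[\Gamma,d]$, or $\Sigma$ if $s\notin W[\Gamma,d]$. Then $c_s$ is a colour. Let $C_\sigma$ be the set of all these colours.

\begin{lem}\label{l:sigma}
With these data each $\up x\seq W_\sigma$ is a $C_\sigma$-coloured model, and $C_\sigma$ is closed.
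\end{lem}
\begin{proof}
Condition (C1) is clear. If $x\in W[\Gamma,d]$, then all final points seen by $x$ lie in the component of $x$, whose theory is contained in $\tp(x)$. This gives (C2). In particular, final points yield one-point coloured models.

Consider a request $(c_{s_i},\Gamma_i,d_i)$, $1\leq i\leq r$. Since $\bot\notin\Gamma_i$, the point $s_i$ lies in $W[\Gamma_i,d_i]$, and its component there has theory $\Gamma_i$. In that component choose a point refuting each member of $\Sigma\setminus\Gamma_i$, and join these points to $s_i$ by paths. The upper set $U_i$ generated by the paths is finite and connected. It has theory $\Gamma_i$, and $\min(h(U_i),D)\leq d_i$.

By Lemmas \ref{l:union} and \ref{l:cover}, $\bigcup_iU_i$ has a cover $x$. Then $\varphi\in\tp(x)\lhd\bigcap_i\Gamma_i$ and $\eta(x)\leq\min(D,1+\max_id_i)$. As $x$ sees every $s_i$, condition (C2) at $x$ shows that $\tp(x)$ is an answer.
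\end{proof}

\begin{thm}\label{t:unif}
The substitutions $\theta_C$, for $C$ closed, form a complete set of unifiers of $\varphi$. For $\psi\in\Sigma$, the following are equivalent.
\begin{enumerate}[label={\rm(\roman*)}]
\item The rule $\varphi/\psi$ is not admissible in $L$.
\item For some closed $C$, some point of a $C$-coloured model refutes $\psi$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\sigma$ unify $\varphi$, and put $C\df C_\sigma$. Extend $\sigma$ from the variables of $\Sigma$ to a substitution $\sigma'$ as follows. Let $\sigma'y_c$ be a formula forced by just those final points of $W$ that have colour $c$. Let $\sigma'z_d$ define the points of height at most $d$. By Lemma \ref{l:sigma}, $\sigma'$ unifies $\pi_C$. Applying $\sigma'$ to the theorem $\pi_C\to(p\leftrightarrow\theta_Cp)$ gives $L\vdash\sigma p\leftrightarrow\sigma'\theta_Cp$. So $\sigma$ is an instance of $\theta_C$.

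If moreover $\sigma$ does not unify $\psi$, then some $x\in W_\sigma$ refutes $\psi$, and $\up x$ witnesses (ii). Conversely, a model of $\pi_C$ that refutes $\psi$ also refutes $\theta_C\psi$. Thus (ii) implies (i).
\end{proof}

\section{Upper bounds}\label{s:upper}

The aim of this section is to prove:
\begin{thm}\label{t:upper}
Admissibility in any starlike logic lies in \coNNEXP. Admissibility in $\SL$ lies in \EXPSPACE.
\end{thm}
Given a rule $\varphi/\psi$, we let $\Sigma$ consist of $\bot$ and the subformul\ae\ of $\varphi$ and $\psi$.

\subsection{Small coloured models}
\begin{lem}\label{l:small}
For every $C$-coloured model $M$ there is a $C$-coloured model with $2^{2^{O(|\Sigma|)}}$ points that realises all types realised in $M$.
\end{lem}
\begin{proof}
Make the levels of $M$ normal, and identify final points having the same type and colour. The quotient is a p-morphic image, and is again $C$-coloured. So we may assume that $M$ has $F\leq2^{|\Sigma|}|C|$ final points.

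We build a coloured model $N$ with normal levels. It starts as the set of final points of $M$, and grows by the addition of minimal points. Define $N[\Gamma,d]$ as for $W$. Say that $x\in M$ is \emph{represented} if the final points it sees lie in one component of $N[\tp(x),\eta(x)]$, and that component contains a point of type $\tp(x)$ and level $\eta(x)$. Final points are represented from the start. A represented point remains so as $N$ grows.

Go through the points of $M$ from the top down, and suppose the current point $x$ is not represented. Let $U_1,\dots,U_r$ be the components of $\Up x$, with theories $\Gamma_i$ and largest levels $d_i$. All points of $U_i$ are represented. Hence the final points of $U_i$ lie in a single component $K_i$ of $N[\Gamma_i,d_i]$, and $K_i$ realises every pair of a type and a level realised in $U_i$. Therefore $\Th(K_i)=\Gamma_i$ and $\min(h(K_i),D)=d_i$.

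By Lemma \ref{l:union}, $K\df\bigcup_iK_i$ is coverable. Add to $N$ a point $x'$ with $\Up x'=K$ and with the valuation of $x$. It has the type of $x$, and its normal level is $\eta(x)$. Condition (C2) at $x'$ follows from (C2) at $x$ and from Lemma \ref{l:conn} applied to each $K_i$. Now $x$ is represented.

Fix a pair $(\tau,d)$. Each addition of a point of type $\tau$ and level $d$ either merges components of $N[\tau,d]$, or gives one of them its first point of that type and level. Each component contains a final point, so either event occurs at most $F$ times. Hence at most $2F\cdot2^{|\Sigma|}D$ points are added.
\end{proof}

\subsection{Scott's logic in exponential space}
In this subsection $L=\SL$, so that $D=2$. The allowed sequences are those of length one and those whose entries all equal $1$. Call $\Gamma$ a \emph{top value} of the colour $c$ if $\bot\notin\Gamma=c(\Gamma,1)$.

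A \emph{guide} $G$ consists of a family $\mathcal T$ of subsets of $\Sigma$ and, for each intersection $\Delta$ of a nonempty subfamily of $\mathcal T$, a colour $g_\Delta$ and a set $\tau_\Delta$ with $\varphi\in\tau_\Delta\lhd\Delta$. Let $C(G)$ be the set of colours $c$ such that:
\begin{itemize}
\item each request consisting of one triple $(c,\Gamma,2)$ has an answer;
\item all top values of $c$ lie in $\mathcal T$;
\item $\{c,g_\Delta\}$ fits $(\tau_\Delta,2)$ whenever some top value of $c$ contains $\Delta$.
\end{itemize}
Guides and colours have exponential size, and membership in $C(G)$ can be tested in exponential time.

\begin{lem}\label{l:guide}
Every request from $C(G)$ has an answer. Every closed set is contained in some $C(G)$.
\end{lem}
\begin{proof}
A request with all $d_i=1$ is answered by $\tau_\Delta$, where $\Delta=\bigcap_i\Gamma_i$. The other requests are covered by the first condition.

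Given a closed $C$, let $\mathcal T$ be the set of top values of its members. For each $\Delta$, list all triples $(c,\Gamma,1)$ such that $c\in C$ and $\Gamma\supseteq\Delta$ is a top value of $c$. This is a request with intersection $\Delta$. Let $\tau_\Delta$ be an answer, and let $g_\Delta$ be any colour in the list.
\end{proof}

\begin{lem}\label{l:real}
Given a guide $G$, one can decide in exponential space whether some point of a $C(G)$-coloured model refutes $\psi$.
\end{lem}
\begin{proof}
We consider $C(G)$-coloured models with normal levels. A \emph{top} is a one-point model, given by a type and a colour. A \emph{fork} is a rooted model of height $2$, and its type is that of its root. A fork containing two given tops can be pruned to one with at most $|\Sigma|+2$ tops that still contains them and has the same type. So the existence of a fork of given type on two given tops can be tested in exponential space.

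For $\tau\seq\Sigma$ and a top $s$, we declare that $R(\tau,s)$ holds in the following cases.
\begin{enumerate}[label={\rm(\alph*)}]
\item The top $s$ has type $\tau$, or occurs in a fork of type $\tau$.
\item The colour of $s$ fits $(\tau,2)$, and there is $\Gamma\not\ni\bot$ with $\varphi\in\tau\lhd\Gamma$ and with the following property. For each $\gamma\in\Sigma\setminus\Gamma$ there are a top $s_\gamma$ and a set $\tau_\gamma\supseteq\Gamma$ such that $\tau_\gamma\neq\tau$, $\gamma\notin\tau_\gamma$, and $R(\tau_\gamma,s_\gamma)$ holds. Moreover, $s_\gamma$ is joined to $s$ by a sequence of tops in which any two consecutive terms occur in a fork whose type contains $\Gamma$.
\end{enumerate}
In (b) we have $\tau_\gamma\supsetneq\tau$, so the recursion has depth at most $|\Sigma|$. Reachability among the doubly exponentially many tops can be tested in exponential space, by Savitch's theorem. Hence $R$ can be evaluated in exponential space.

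If $R(\tau,s)$ holds, then some rooted coloured model contains $s$ and has a root of type $\tau$. This is clear in case (a). In case (b), take the forks along the sequences and the models given inductively by $R(\tau_\gamma,s_\gamma)$, and identify equal tops. The result is a connected coloured model with theory $\Gamma$. Add a root of type $\tau$ and level $2$. It satisfies (C2) by Lemma \ref{l:conn}.

Conversely, let $x$ be maximal among the points of type $\tau$ in a coloured model, and let $s$ be a final point that it sees. We show $R(\tau,s)$ by induction on $|\Sigma\setminus\tau|$. If $h(x)\leq2$, then (a) holds. Otherwise $\Up x$ is connected; put $\Gamma\df\Th(\Up x)$. For $\gamma\notin\Gamma$ choose a maximal point of $\Up x$ refuting $\gamma$. Let $\tau_\gamma$ be its type, and let $s_\gamma$ be a final point that it sees. The induction hypothesis and Lemma \ref{l:zigzag} yield (b).

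It therefore suffices to test whether $R(\tau,s)$ holds for some $s$ and some $\tau\not\ni\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:upper}]
To certify non-admissibility, guess a set $C$ of colours and a $C$-coloured model of doubly exponential size that refutes $\psi$. Then check that $C$ is closed. This is correct and runs in doubly exponential time, by Theorem \ref{t:unif} and Lemmas \ref{l:short} and \ref{l:small}.

For $\SL$, Lemma \ref{l:guide} shows that $C(G)$ is closed as soon as it has a nonempty coloured model, and that these sets suffice in Theorem \ref{t:unif}. Enumerate the guides and apply Lemma \ref{l:real}.
\end{proof}

\section{Lower bounds}\label{s:lower}

In this section $L$ is $\SL$, $\PL$, or $\PL_d$ with $d\geq3$. We refer to the last two as the \emph{convex case}. In all cases, two-point antichains and connected posets of height at most $3$ are coverable. Our aim is to prove:

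\begin{thm}\label{t:lower}
Non-admissibility is \EXPSPACE-hard for $\SL$, and \NNEXP-hard in the convex case.
\end{thm}

\subsection{Routes}
There are four \emph{sorts}: $\ini$, $\pos$, $\nega$ and $\fin$. A \emph{system} consists of an integer $n\geq3$, written in unary, and a Boolean circuit. On input a sort $s$ and $m<2^n$, the circuit outputs the three literals of the $m$-th clause of a 3-CNF $\Phi_s$ in the variables $x_j$, $j\in\{0,1\}^n$. A literal is a pair $(j,b)$, read as $x_j=b$. The indices beginning with $00$, $01$, $10$ and $11$ form the \emph{registers} $A$, $B$, $Y$ and $Z$, respectively.

A \emph{term} is a pair $(s,v)$ in which the assignment $v$ satisfies $\Phi_s$. A \emph{route} is a finite sequence of terms that begins with sort $\ini$ and ends with sort $\fin$, and in which any two consecutive terms either agree on $A$, or have sorts in $\{\pos,\nega\}$ and agree on $B$. It is \emph{coherent} if each of its terms of sort $\pos$ agrees with each of its terms of sort $\nega$ on at least one variable in $Y$.

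\begin{lem}\label{l:route}
It is \EXPSPACE-hard to decide whether a system has a route, and \NNEXP-hard to decide whether it has a coherent route.
\end{lem}
\begin{proof}
We use the succinct form of the Cook--Levin theorem \cite[\S20.1]{Pap}. An exponential-time condition on exponentially long initial segments of $A$, $B$ and $Y$ is expressed by a 3-CNF with auxiliary variables in $Z$, and its clauses are computed by a circuit constructible in polynomial time. Here $n$ is polynomial in the input length. We use unit clauses to fix the unused part of $Y$ to $0$ in $\Phi_\pos$ and to $1$ in $\Phi_\nega$.

First, take a deterministic machine working in exponential space. We may assume that it has a unique accepting configuration, which has no successor and is reached, if at all, after an even number of steps. Let $\Phi_\ini$ say that $A$ holds the initial configuration, and $\Phi_\fin$ that it holds the accepting one. Let $\Phi_\pos$ and $\Phi_\nega$ say that $A$ and $B$ hold configurations, one of which is the successor of the other.

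An accepting run gives a route, with the configurations at even times in $A$ and those at odd times in $B$. Conversely, a route connects the initial configuration to the accepting one in the undirected configuration graph. By determinism the machine then accepts.

Next, take a language in \NNEXP. The Cook--Levin construction turns an input into a CNF $\Psi$ that is satisfiable just when the input is accepted. For some $w$ exponential in the input length, $\Psi$ has $2^w$ clauses and its variables are named by $w$-bit strings. Whether a given literal occurs in the $i$-th clause is decidable in time polynomial in $w$.

Let $\Phi_\ini$ say $A=0$, and let $\Phi_\fin$ say $A=2^w$. Let $\Phi_\pos$ say that $\{A,B\}=\{i,i+1\}$ for some $i<2^w$, and that $Y$ names a variable occurring positively in the $i$-th clause. Let $\Phi_\nega$ say the same, except that the bitwise complement of $Y$ names a variable occurring negatively.

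A route passes through every pair $\{i,i+1\}$, and so selects a literal from every clause. It is coherent just when no variable is selected with both signs. Conversely, any selection of one literal from each clause gives a route, with the even numbers in $A$ and the odd ones in $B$. Thus a coherent route exists just when $\Psi$ is satisfiable.
\end{proof}

\subsection{The rule associated with a system}
Put $I\df3\cdot2^n-1$. An \emph{address} is a pair $(s,i)$ of a sort and a \emph{position} $0\leq i\leq I$. Its \emph{cell} is $(s,\lfloor i/3\rfloor)$. The clause of the cell $(s,m)$ is the $m$-th clause of $\Phi_s$, and we write its literals as $(j_u,b_u)$, $u=1,2,3$.

We shall use polynomially many bits of information about an address, all computed by one circuit of polynomial size. Introduce variables for the inputs and gates of this circuit. Let $\vartheta$ say, classically, that they describe its computation on an address. In a model of $\neg\neg\vartheta$, each final point has an address.

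For a property $P$ of addresses computed by a gate, let $[P]$ be the double negation of that gate's variable. A point forces $[P]$ just when all final points it sees satisfy $P$. For a function $f$ with bits $f_k$, put $\Eq(f)\df\bigwedge_k([f_k=0]\vee[f_k=1])$. A point forces $\Eq(f)$ just when $f$ is constant on the final points it sees.

Take further variables $p^0,p^1$ and $r_k^0,r_k^1$ for $1\leq k\leq n$. For $j\in\{0,1\}^n$, the \emph{region} $R_j$ is the set of points forcing $\bigwedge_kr_k^{j(k)}$. We also write $R_j$ for this formula. Informally, a point of $R_j$ that refutes $p^b$ stores the value $x_j=b$ in its component of $R_j$. Put $r\df\bigwedge_{k\geq3}(r_k^0\wedge r_k^1)$ and
\begin{gather*}
e\df r_1^0\wedge r_1^1\wedge r_2^0\wedge r_2^1\wedge r,\qquad
\lambda_A\df r_1^0\wedge r_2^0\wedge r,\qquad
\lambda_B\df r_1^0\wedge r_2^1\wedge r,\\
\textstyle\lambda_Y\df r_1^1\wedge r_2^0\wedge\bigwedge_{k\geq3}(r_k^0\vee r_k^1),\qquad t\df\Eq(s,i).
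\end{gather*}
Thus $e$ says that a point lies in all regions. The formul\ae\ $\lambda_A$ and $\lambda_B$ say that it lies in all regions indexed by $A$, respectively $B$. The formula $\lambda_Y$ says that it lies in some region indexed by $Y$. Next, put
\[
\rho_u\df\bigwedge_{k,b}\bigl([j_u(k)=b]\to r_k^b\bigr),\qquad
\nu_u\df\bigwedge_b\bigl([b_u=b]\to p^b\bigr).
\]
Above a point that sees just one cell, $\rho_u$ and $\nu_u$ are equivalent to $R_{j_u}$ and $p^{b_u}$. Finally, put
\begin{align*}
S_1&\df[i\not\equiv0\bmod3]\vee[i\not\equiv2\bmod3]\vee(e\to t),\\
S_2&\df[(s,i)\neq(\pos,1)]\vee[(s,i)\neq(\nega,1)],\\
S_3&\df[(s,i)\neq(\ini,I)]\vee[(s,i)\neq(\fin,I)]\vee(\lambda_A\vee\lambda_B\to t).
\end{align*}
Let $\varphi$ be the conjunction of the following formul\ae, where \eqref{F6} is included only in the convex case.
\begin{gather}
\neg\neg(\vartheta\wedge e)\tag{F1}\label{F1}\\
e\to\Eq(s,\lfloor i/2\rfloor)\vee\Eq(s,\lceil i/2\rceil)\tag{F2}\label{F2}\\
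\bigl(\lambda_A\to e\vee[i=0]\bigr)\wedge\bigl(\lambda_B\to e\vee[i=I,\ s\in\{\pos,\nega\}]\bigr)\tag{F3}\label{F3}\\
\textstyle\Eq(s,\lfloor i/3\rfloor)\wedge(S_1\to e)\wedge\bigwedge_u(\rho_u\to\nu_u)\to S_1\tag{F4}\label{F4}\\
\textstyle\bigwedge_k\bigl((p^0\vee p^1\to r_k^0)\vee(p^0\vee p^1\to r_k^1)\bigr)\to p^0\vee p^1\tag{F5}\label{F5}\\
(S_2\to t)\wedge(\lambda_Y\to S_2)\to S_2\tag{F6}\label{F6}
\end{gather}
Let $\psi\df(S_3\to\lambda_A\vee\lambda_B)\to S_3$. The rule $\varphi/\psi$ can be constructed in polynomial time. Note that, by \eqref{F2}, a point forcing $e$ sees one sort and at most two positions, which are consecutive.

\subsection{From unifiers to routes}
\begin{lem}\label{l:sound}
If $\varphi/\psi$ is not admissible, then the system has a route. In the convex case it has a coherent route.
\end{lem}
\begin{proof}
Let $\sigma$ unify $\varphi$ but not $\psi$, and work in $W_\sigma$. Some point forces $S_3\to\lambda_A\vee\lambda_B$ and refutes $S_3$. Above it, choose $x$ maximal among the points refuting $S_3$. Then $\lambda_A\vee\lambda_B$ holds throughout $\Up x$.

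The point $x$ sees the addresses $(\ini,I)$ and $(\fin,I)$, so it refutes $\lambda_A\vee\lambda_B$ by \eqref{F2} and \eqref{F3}. Since $x$ refutes $\lambda_A\vee\lambda_B\to t$, some point of $\Up x$ refutes $t$, and hence is not final. Therefore $\Up x$ is connected.

By Lemma \ref{l:zigzag}, a sequence of final points leads from address $(\ini,I)$ to address $(\fin,I)$, with consecutive terms joined by points of $\Up x$ of height $2$. Call a joining point an \emph{edge} if it forces $e$. Otherwise call it an \emph{$A$-link} or a \emph{$B$-link}, according as it forces $\lambda_A$ or $\lambda_B$. By \eqref{F3}, $A$-links see only position $0$, while $B$-links see only position $I$ and the sorts $\pos$, $\nega$.

Cut the sequence at the links into \emph{runs}. Each run has a single sort, and each of its two ends has position $0$ or $I$. Call a run \emph{full} if its ends have different positions. The first and last runs are full, because no $B$-link sees the sort $\ini$ or $\fin$. A run that is not full has links of the same kind at both ends. So all links between two successive full runs are of the same kind.

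Consider a full run of sort $s$, read from position $0$ to position $I$, and let $m<2^n$. Take the stretch that ends at the first visit to position $3m+2$ and begins at the last earlier visit to $3m$. Every edge in this stretch sees position $3m+1$, and hence sees only the cell $(s,m)$. These edges generate a connected upper set of height $2$. Let $y$ be a cover of it.

Then $y$ refutes $S_1$, and it forces $\Eq(s,\lfloor i/3\rfloor)$ and $S_1\to e$. By \eqref{F4}, there is a literal $(j,b)$ of the clause of this cell such that some point of $\up y$ lies in $R_j$ and refutes $p^b$. Choose such a $y$ for each full run and each $m$.

In the convex case, consider also a full run of sort $\pos$ and a full run of sort $\nega$. Take a final point of position $1$ in each, and a cover $y'$ of these two points. It refutes $S_2$ and forces $S_2\to t$. By \eqref{F6}, some point of $\up y'$ forces $\lambda_Y$ and refutes $S_2$, and this point can only be $y'$. So $y'\in R_j$ for some $j\in Y$. Choose such a $y'$ for each pair of runs of these sorts.

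Let $X$ be the upper set generated by the edges, the links, and all the chosen covers. It is finite and has height at most $3$. We claim that no component $K$ of $X\cap R_j$ contains both a point refuting $p^0$ and a point refuting $p^1$. Otherwise a cover of $K$ would refute $p^0\vee p^1$. Every point above that cover forcing $p^0\vee p^1$ would lie in $K\seq R_j$, contrary to \eqref{F5}.

Each full run lies in a single component of $X\cap R_j$, for every $j$. Assign to the run the value $v(j)\df1$ if that component contains a point refuting $p^1$, and $v(j)\df0$ otherwise. By the claim and the choice of the points $y$, the assignment $v$ satisfies $\Phi_s$, where $s$ is the sort of the run.

Successive full runs separated by $A$-links lie in the same component of $X\cap R_j$ for each $j\in A$, so their assignments agree on $A$. Likewise for $B$-links, and in that case both sorts are in $\{\pos,\nega\}$. Thus the full runs give a route. In the convex case the points $y'$ make it coherent.
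\end{proof}

\subsection{From routes to unifiers}
\begin{lem}\label{l:complete}
Suppose the system has a route, which in the convex case is coherent. Then $\varphi/\psi$ is not admissible.
\end{lem}
\begin{proof}
Fix such a route. Take new variables $g_j$, $j\in\{0,1\}^n$, whose values at a final point we read as an assignment $v$. Write $[v(j)=1]$ for $\neg\neg g_j$, and $[v(j)=0]$ for $\neg g_j$. Let $\kappa$ say, classically, that $(s,v)$ is a term of the route. Let $\pi$ be the conjunction of $\varphi$ and the formul\ae
\begin{gather}
\neg\neg(\kappa\wedge p^0\wedge p^1),\tag{K1}\label{K1}\\
R_j\to[v(j)=0]\vee[v(j)=1],\tag{K2}\label{K2}\\
R_j\to p^b\vee[v(j)=b],\tag{K3}\label{K3}
\end{gather}
for all $j$ and $b$. By \eqref{K2}, the value $v(j)$ is constant on the final points of each connected upper set contained in $R_j$. The address, gate and assignment variables matter only at final points, and we make them false elsewhere.

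We show that $\pi$ has the extension property. A single point carrying a term of the route and an address of the same sort, and forcing all the $r_k^b$ and $p^b$, is a model of $\pi$. So let $U$ be a nonempty coverable model of $\pi$.

In each of the cases below, the new root will refute $r$, and hence $e$, $\lambda_A$ and $\lambda_B$. Thus \eqref{F1}--\eqref{F3} and \eqref{K1} will hold. For each remaining implication it suffices to check that the root refutes the antecedent or forces the consequent.

\smallskip\noindent\emph{Case 1: $U$ is connected, all its points force $e$, and its final points have the same cell.} They then have the same assignment, which satisfies some literal $(j,b)$ of the clause of that cell. By \eqref{K3}, $p^{1-b}$ holds throughout $U$. Let the root force just $p^{1-b}$ and the variables $r_k^{j(k)}$.

The root lies in $R_j$ and in no other region, so \eqref{K2} and \eqref{K3} hold. It refutes $\rho_u\to\nu_u$ for the chosen literal, which gives \eqref{F4}. It forces $p^0\vee p^1$ and $S_2$, which gives \eqref{F5} and \eqref{F6}.

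\smallskip\noindent\emph{Case 2: we are in the convex case, and $U$ consists of two final points with addresses $(\pos,1)$ and $(\nega,1)$.} By coherence their assignments agree at some $j\in Y$. Let the root force just $p^0$, $p^1$ and the variables $r_k^{j(k)}$.

Then \eqref{K2}, \eqref{K3} and \eqref{F5} hold. The root sees two cells, which gives \eqref{F4}. It refutes $\lambda_Y\to S_2$, which gives \eqref{F6}.

\smallskip\noindent\emph{Case 3: otherwise.} Let the root force none of the $r_k^b$, and let it force $p^b$ just when all points of $U$ do. Then \eqref{K2} and \eqref{K3} hold.

Suppose the root forces the antecedent of \eqref{F4} and refutes $S_1$. All points of $U$ force that antecedent, hence $S_1$, hence $e$. As the root refutes both $e\to t$ and $e$, some point of $U$ refutes $t$, and so is not final. Therefore $U$ is connected, and we are in Case 1.

Suppose the root forces the antecedent of \eqref{F5} and refutes $p^0\vee p^1$. There is $j$ such that the root forces $p^0\vee p^1\to R_j$. All points of $U$ force $p^0\vee p^1$, by \eqref{F5}, so $U\seq R_j$. Moreover, $U$ contains a point refuting $p^0$ and a point refuting $p^1$. These points are not final, by \eqref{K1}, so $U$ is connected. But by \eqref{K3} they see different values of $v(j)$, contrary to \eqref{K2}.

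Suppose, in the convex case, that the root forces the antecedent of \eqref{F6} and refutes $S_2$. All points of $U$ force $S_2$, hence $t$, so each component of $U$ has a single address. The addresses $(\pos,1)$ and $(\nega,1)$ both occur, so $U$ is disconnected. Being coverable, it has exactly two points, and we are in Case 2.

\smallskip
This proves the extension property. We now construct a model of $\pi$ that refutes $\psi$.

For each term $(s,v)$ in the route take final points with addresses $(s,0),\dots,(s,I)$ and assignment $v$. Under any two of these with consecutive positions, place a point. Let all the points so far force all the $r_k^b$ and $p^b$. Link each two consecutive terms of the route by one more point. If they agree on $A$, place it under their final points of position $0$, and let it force just $p^0$, $p^1$ and the variables in $\lambda_A$. Otherwise use position $I$ and $\lambda_B$.

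The result is a connected $L$-model $U$ of height $2$. The formul\ae\ \eqref{F1}--\eqref{F3} and \eqref{K1}--\eqref{K3} hold by construction. Every point forces $p^0\wedge p^1$ and $S_2$, and every point that sees just one cell forces $S_1$. Hence $U$ is a model of $\pi$.

Place a root under $U$ by the extension property. The root refutes $S_3$, and all other points force $\lambda_A\vee\lambda_B$. So the root refutes $\psi$. The unifier $\theta$ of $\pi$ given by Lemma \ref{l:proj} unifies $\varphi$, and $\theta\psi$ is refuted in this model.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}]
Combine Lemmas \ref{l:route}, \ref{l:sound} and \ref{l:complete}.
\end{proof}

\section{Proof of Theorem}\label{s:main}

\begin{proof}[Proof of Theorem]
There are finitely many sets of colours. Closedness is decidable by Lemma \ref{l:short}, and $\theta_C$ is computable by Lemma \ref{l:proj}. So (1) follows from Theorem \ref{t:unif}. Item (2) is the first part of Theorem \ref{t:upper}. Items (3) and (4) follow from Theorems \ref{t:upper} and \ref{t:lower}, since \EXPSPACE\ is closed under complement.
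\end{proof}

\begin{rem}
An intermediate logic in which every unifiable formula has a most general unifier contains $\KC$ \cite{Ghi99}. The tree $T_{(1,1)}$ is a frame for $\SL$, $\PL$ and $\PL_d$ with $d\geq1$, but not for $\KC$. Hence the unification type of these logics is exactly finitary.\qed
\end{rem}

\begin{rem}
Several questions are left unanswered. The proof of Lemma \ref{l:sound} uses points of height $4$, so it does not determine the complexity of admissibility in $\PL_2$. We have not given an explicit basis for the admissible rules of $\SL$. Finally, Dzik, Kost and Wojtylak \cite{DKW} conjecture that no intermediate logic has infinitary unification type. Our theorem confirms this for starlike logics, but does not settle it in general.\qed
\end{rem}

\end{document}
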